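# A short proof of Sambarino's classification of Zariski closures of positive representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sambarino classified the semisimple parts of the Lie algebras of Zariski closures of subgroups of a split simple group whose limit sets are minimal and contain a positive triple of flags. We give a short elementary proof of both of his main theorems. A minimal set lies in a single orbit of the Zariski closure, and this forces the Lie algebra of the closure to contain two opposite regular nilpotent elements. Two linear relations between Cartan matrices then produce the list. The proof also shows that either of the two hypotheses "reductive Zariski closure" and "minimal limit sets" suffices without the other.

## 1. Introduction

### The statements

Let $G$ be the group of real points of a Zariski connected, simple, split real algebraic group. Write $\mathfrak g$ for its Lie algebra, $\Delta$ for its simple roots and $\mathcal F$ for its full flag manifold. For $\sigma\in\Delta$, let $p_\sigma:\mathcal F\to\mathcal F_\sigma$ be the projection to the quotient of $G$ by the corresponding maximal parabolic subgroup.

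An element $g\in G$ is *loxodromic* if it has an attracting fixed point $g_+\in\mathcal F$. Then $g^{-1}$ is loxodromic too, and we put $g_-=(g^{-1})_+$. For a subgroup $\Lambda<G$, the limit sets $\operatorname{Lim}(\Lambda)\subset\mathcal F$ and $\operatorname{Lim}_\sigma(\Lambda)\subset\mathcal F_\sigma$ are the closures of the sets of attracting fixed points of elements of $\Lambda$ in these spaces. A closed invariant set is *minimal* if it has no nonempty proper closed invariant subset. Positive triples of flags are recalled in §2.

We say that a subalgebra $\mathfrak h\subset\mathfrak g$ is **on the list** if it is $\mathfrak g$, a principal $\mathfrak{sl}_2(\mathbb R)$, or $\operatorname{Int}\mathfrak g$-conjugate to one of the following.

| $\mathfrak g$ | $\mathfrak h$ | embedding |
|---|---|---|
| $\mathfrak{sl}_{2n}(\mathbb R)$ | $\mathfrak{sp}(2n,\mathbb R)$ | defining representation |
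| $\mathfrak{sl}_{2n+1}(\mathbb R)$ | $\mathfrak{so}(n,n+1)$ | defining representation |
| $\mathfrak{sl}_7(\mathbb R)$ or $\mathfrak{so}(3,4)$ | $\mathfrak g_2$ | 7-dimensional representation |
| $\mathfrak{so}(n,n)$, $n\ge3$ | $\mathfrak{so}(n-1,n)$ | stabilizer of a non-isotropic line |
| $\mathfrak{so}(4,4)$ | $\mathfrak{so}(3,4)$ | spin representation |
| $\mathfrak{so}(4,4)$ | $\mathfrak g_2$ | stabilizes a non-isotropic line, and acts on its orthogonal by the 7-dimensional representation |
| $\mathfrak e_6$ | $\mathfrak f_4$ | fixed points of the diagram involution |

This is Table 1 of [Sa]. All the algebras are split. The 7-dimensional and spin representations are the fundamental representations attached to the short simple root. As in [Sa], a row describes a kind of embedding and may comprise more than one $\operatorname{Int}\mathfrak g$-class.

**Theorem A.** *Let $\Lambda<G$ be a subgroup with Zariski closure $H$. Suppose that $(g_+,y,g_-)$ is a positive triple for some loxodromic $g\in\Lambda$ and some $y\in\operatorname{Lim}(\Lambda)$. Suppose also that at least one of the following holds:*

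1. *$\operatorname{Lim}_\sigma(\Lambda)$ is minimal for every $\sigma\in\Delta$;*
2. *$H$ is reductive.*

*Then the Lie algebra $\mathfrak h$ of $H$ is on the list.*

**Theorem B.** *Let $\Gamma$ be a non-elementary discrete group of isometries of a proper Gromov-hyperbolic space $X$, with limit set $\partial X_\Gamma$. Let $\rho:\Gamma\to G$ be partially positive: there is a continuous equivariant map $\xi:\partial X_\Gamma\to\mathcal F$ such that, for all $x\ne z$ in $\partial X_\Gamma$, some triple $(\xi(x),\xi(w),\xi(z))$ is positive. Then the Lie algebra of the Zariski closure of $\rho(\Gamma)$ is on the list.*

### Previous results

The classification for Hitchin representations into $\mathrm{PSL}_d(\mathbb R)$ is due to Guichard, in unpublished work that I have not seen. Sambarino [Sa, Theorems A and B] proved Theorem A assuming both (1) and (2), and proved Theorem B. In both cases his conclusion concerns the semisimple part of the Lie algebra. To my knowledge his is the only published proof. It uses:

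- positivity of Lusztig's canonical bases, with a descent argument for groups that are not simply laced;
- Benoist's limit cone theorem [Be];
- a case-by-case comparison of the Hasse diagrams of weights of fundamental representations, across all root systems;
- for Theorem B, an analysis of parabolic elements and the semisimplification of representations [GGKW].

The list itself is classical. Over $\mathbb C$ it is the list of semisimple subalgebras containing a principal $\mathfrak{sl}_2$, which goes back to de Siebenthal [dS] and Dynkin [Dy]. See [SS, TZ] for overgroups of regular unipotent elements in any characteristic.

### What is new

The main contribution is the proof, which uses none of the four ingredients above and treats the two theorems together. The new step is Proposition 1, which passes directly from one triple of flags to the Lie algebra. As by-products, Theorem A needs only one of (1) and (2), and both theorems describe the whole Lie algebra.

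We do not quote the classifications in [dS, Dy, SS], or any result of [Sa]. The algebraic classification we need is proved in full as Proposition 2. Its starting point, that simple roots restrict to simple roots, is classical for subalgebras containing a principal $\mathfrak{sl}_2$. The same map between sets of simple roots appears in [Sa], where it is obtained from the limit cone.

Besides the definition of positivity and textbook Lie theory [Bo], we use two standard facts.

**(O)** The orbits of a real algebraic group acting algebraically on a real variety are locally closed in the usual topology, and hence are embedded submanifolds [Zi, Theorems 3.1.3 and 2.1.14].

**(G)** A group $\Gamma$ as in Theorem B acts minimally on the compact set $\partial X_\Gamma$. It contains an element $\gamma$ with two fixed points $\gamma_\pm\in\partial X_\Gamma$ such that $\gamma^nw\to\gamma_+$ for all $w\neq\gamma_-$ [GH, Chapitre 8].

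## 2. From flags to the Lie algebra

Let $x_+,x_-\in\mathcal F$ be transverse flags. Their common stabilizer is a split torus $T\cong(\mathbb R^*)^r$, and
$$\mathfrak g=\mathfrak n^-\oplus\mathfrak t\oplus\mathfrak n^+,$$
where $\mathfrak t\oplus\mathfrak n^\pm$ is the Lie algebra of the stabilizer of $x_\pm$. We take the roots in $\mathfrak n^+$ to be positive. We write $h_\sigma\in\mathfrak t$ for the coroot of $\sigma$, and $X_\alpha$ for the component of $X\in\mathfrak g$ in the root space $\mathfrak g_\alpha$.

The map $Y\mapsto\exp(Y)x_+$ is a chart from $\mathfrak n^-$ onto the open set of flags transverse to $x_-$. In this chart $T$ acts linearly, by $\operatorname{Ad}$. The same holds with the signs exchanged.

Call $Y\in\mathfrak n^\pm$ *regular* if $Y_{\pm\sigma}\ne0$ for every $\sigma\in\Delta$. Call the triple $(x_+,y,x_-)$ *regular* if
$$y=\exp(Y^-)x_+=\exp(Y^+)x_-\qquad\text{with } Y^\pm\in\mathfrak n^\pm\text{ regular}.$$
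This condition is $G$-invariant, symmetric in $x_\pm$, and open in $y$.

For simple $\sigma$, the map $Y\mapsto Y_{\pm\sigma}$ vanishes on $[\mathfrak n^\pm,\mathfrak n^\pm]$. Hence
$$\exp Y\longmapsto Y_{\pm\sigma}\quad\text{is a homomorphism }\exp\mathfrak n^\pm\to\mathfrak g_{\pm\sigma}.\tag{2.1}$$

**Positive triples are regular.** Fix Chevalley generators $e_{\pm\sigma}\in\mathfrak g_{\pm\sigma}$ and a reduced word $(\sigma_1,\dots,\sigma_\ell)$ for the longest element of the Weyl group. Lusztig's semigroup $U^\pm_{>0}$ consists of the products
$$\exp(t_1e_{\pm\sigma_1})\cdots\exp(t_\ell e_{\pm\sigma_\ell}),\qquad t_i>0.$$
The set of positive flags is $\mathcal F_{>0}=U^-_{>0}x_+=U^+_{>0}x_-$ [Lu, Theorem 8.7]. The positive triples are the $G$-translates of the triples $(x_+,y,x_-)$ with $y\in\mathcal F_{>0}$. Every simple root occurs in the word, so by (2.1) each of these products has a regular logarithm. This well-known observation is our only use of positivity.

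**Proposition 1.** *Let $H<G$ be a Zariski closed subgroup and $(x_+,y,x_-)$ a regular triple. Suppose that*

- **(a)** *some $g\in H$ fixes $x_+$ and $x_-$, and $g^ny\to x_+$;*
- **(b)** *for each $\sigma\in\Delta$, the points $p_\sigma(x_+)$, $p_\sigma(y)$, $p_\sigma(x_-)$ lie in one $H$-orbit.*

*Then the Lie algebra $\mathfrak h$ of $H$ has the following property.*

> **(★)** $\mathfrak h$ contains an element $a\in\mathfrak t$ with $\sigma(a)>0$ for all $\sigma\in\Delta$, a regular element of $\mathfrak n^-$, and a regular element of $\mathfrak n^+$.

*Proof.* Since $g\in T$, we have $g^2=\exp a$ with $a\in\mathfrak t$. In the chart, $g^{2n}y\to x_+$ gives $e^{-n\sigma(a)}Y^-_{-\sigma}\to0$. Hence $\sigma(a)>0$ for every $\sigma\in\Delta$. It follows that also $g^{-2n}y\to x_-$.

If a polynomial $\varphi$ vanishes on $H$, then $s\mapsto\varphi(\exp sa)$ is a linear combination of real exponentials vanishing on $\mathbb Z$, so it is zero. Thus $a\in\mathfrak h$. Sorting the eigenvalues of $\operatorname{ad}a$ by sign gives
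$$\mathfrak h=\mathfrak h^-\oplus\mathfrak h^0\oplus\mathfrak h^+,\qquad \mathfrak h^\pm=\mathfrak h\cap\mathfrak n^\pm,\quad\mathfrak h^0=\mathfrak h\cap\mathfrak t.\tag{2.2}$$

Fix $\sigma\in\Delta$ and put $o=p_\sigma(x_+)$. The Lie algebra of the stabilizer of $o$ contains $\mathfrak h^0\oplus\mathfrak h^+$, so the map $\mathfrak h^-\to Ho$, $X\mapsto\exp(X)o$, is a submersion at $0$. By (O), its image $\Omega$ is a neighbourhood of $o$ in $Ho$, for the topology induced from $\mathcal F_\sigma$. Moreover $g^2\Omega=\Omega$.

The points $g^{2n}p_\sigma(y)$ lie in $Ho$ and tend to $o$, so they eventually lie in $\Omega$. Hence $p_\sigma(y)\in\Omega$, that is,
$$\exp(Y^-)o=\exp(X)o\qquad\text{for some }X\in\mathfrak h^-.$$
The stabilizer of $o$ in $\exp\mathfrak n^-$ is the exponential of the sum of the negative root spaces whose roots do not involve $\sigma$. The homomorphism (2.1) vanishes on it, so $X_{-\sigma}=Y^-_{-\sigma}\ne0$.

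Thus each of the finitely many linear maps $X\mapsto X_{-\sigma}$ is nonzero on $\mathfrak h^-$. An element of $\mathfrak h^-$ outside their kernels is regular. The same argument, with $x_+$ and $x_-$ exchanged and $g$ replaced by $g^{-1}$, gives a regular element of $\mathfrak h^+$. ∎

**Proposition 2.** *Every subalgebra $\mathfrak h\subset\mathfrak g$ satisfying (★) is on the list.*

We prove this in §4, after deducing the theorems.

## 3. Proofs of Theorems A and B

By the two propositions, it suffices to verify (a) and (b) for a regular triple.

**Lemma 3.** *Let $\Lambda<G$ have Zariski closure $H$. A minimal closed $\Lambda$-invariant subset $M$ of $\mathcal F$ or of $\mathcal F_\sigma$ lies in one $H$-orbit.*

*Proof.* Let $o\in M$. Then $M=\overline{\Lambda o}\subset\overline{Ho}$. By (O), $Ho$ is open in $\overline{Ho}$. So $M\smallsetminus Ho$ is closed and invariant. It does not contain $o$, hence is empty. ∎

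**Proof of Theorem A.** Take $x_\pm=g_\pm$. In the chart centred at $g_+$, the element $g$ is linear and attracts a neighbourhood of the origin, so it attracts the whole chart. This gives (a).

Assume (1). The attracting flag of a loxodromic element projects to an attracting fixed point in $\mathcal F_\sigma$, so $p_\sigma(\operatorname{Lim}(\Lambda))\subset\operatorname{Lim}_\sigma(\Lambda)$. The flags $g_+,y,g_-$ lie in $\operatorname{Lim}(\Lambda)$, and Lemma 3 gives (b). This case already contains Theorem A of [Sa].

Assume (2) instead. Regularity is open in $y$, so we may take $y=\gamma_+$ with $\gamma\in\Lambda$ loxodromic. Then $\gamma^2=\exp b$, where $\operatorname{ad}b$ is diagonalizable over $\mathbb R$ and its nonnegative eigenspaces sum to the Lie algebra of the stabilizer of $y$. As in Proposition 1, $b\in\mathfrak h$. The nonnegative eigenspaces of $\operatorname{ad}b$ in the reductive algebra $\mathfrak h$ sum to a parabolic subalgebra, so the orbit $Hy$ is compact. It therefore contains $g_\pm=\lim g^{\pm n}y$, which gives (b). ∎

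**Proof of Theorem B.** Choose $\gamma$ as in (G), and $w$ such that $(\xi(\gamma_+),\xi(w),\xi(\gamma_-))$ is positive. Then $w\neq\gamma_-$, so $\rho(\gamma)^n\xi(w)\to\xi(\gamma_+)$. This is (a), with $g=\rho(\gamma)$. The set $\xi(\partial X_\Gamma)$ is minimal, being a continuous equivariant image of a compact minimal set. Lemma 3 gives (b). ∎

## 4. Proof of Proposition 2

Since $a\in\mathfrak h$, the decomposition (2.2) holds for $\mathfrak h$ and for each of its ideals.

### Step 1. $\mathfrak h$ is semisimple

Let $\mathfrak r=\mathfrak r^-\oplus\mathfrak r^0\oplus\mathfrak r^+$ be an abelian ideal, and let $N\in\mathfrak h^-$ be regular. For $Z\in\mathfrak r^0$ we have $[Z,[Z,N]]=0$. Taking components gives $\sigma(Z)^2N_{-\sigma}=0$ for all $\sigma\in\Delta$. Hence $\mathfrak r^0=0$.

Grade $\mathfrak g$ by the height of roots. The component of $N$ of degree $-1$ is $f=\sum_{\sigma\in\Delta} N_{-\sigma}$. Let $h=\sum r_\sigma h_\sigma$ be the element on which every simple root equals $2$. Choose $e=\sum e_\sigma$ with $e_\sigma\in\mathfrak g_\sigma$ and $[e_\sigma,N_{-\sigma}]=r_\sigma h_\sigma$. Then $(e,h,f)$ is an $\mathfrak{sl}_2$-triple in $\mathfrak g$ (the principal triple of [Ko]), and $\operatorname{ad}h$ acts by $2k$ in degree $k$. By $\mathfrak{sl}_2$-theory, $(\operatorname{ad}f)^k$ is injective in degree $k\geq1$.

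Suppose that $0\ne X\in\mathfrak r^+$, and let $X_k$ be its nonzero component of highest degree $k$. The $\mathfrak t$-component of $(\operatorname{ad}N)^kX\in\mathfrak r$ is $(\operatorname{ad}f)^kX_k\neq0$. This contradicts $\mathfrak r^0=0$. So $\mathfrak r^+=0$, and symmetrically $\mathfrak r^-=0$.

### Step 2. Simple roots restrict to simple roots

The centralizer of $a$ in $\mathfrak h$ is $\mathfrak h^0\subset\mathfrak t$. Hence $\mathfrak h^0$ is a split Cartan subalgebra of $\mathfrak h$, and $\mathfrak h^+$ is the sum of the root spaces of the roots that are positive on $a$. Let $\Delta'$ be the corresponding set of simple roots of $\mathfrak h$. For $J\in\Delta'$, let $E_J$, $F_J$, $h_J=[E_J,F_J]$ be Chevalley generators.

Fix $\sigma\in\Delta$. The map $X\mapsto X_\sigma$ is nonzero on $\mathfrak h^+$ and vanishes on $[\mathfrak h^+,\mathfrak h^+]$. So it is nonzero on some generator $E_J$, which forces $\sigma|_{\mathfrak h^0}=J$. Thus restriction defines a map
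$$\pi:\Delta\to\Delta'.$$
A positive root of height $k$ now restricts to a sum of $k$ elements of $\Delta'$. So only simple roots can restrict to an element of $\Delta'$, and $\pi$ is onto.

From now on we identify $J\in\Delta'$ with its fibre $\pi^{-1}(J)\subset\Delta$. For $\sigma\in J$, redefine $e_\sigma=(E_J)_\sigma\neq0$, and choose $f_\sigma\in\mathfrak g_{-\sigma}$ with $[e_\sigma,f_\sigma]=h_\sigma$. Then, for some real numbers $c_\sigma$,
$$E_J=\sum_{\sigma\in J}e_\sigma,\qquad F_J=\sum_{\sigma\in J}c_\sigma f_\sigma,\qquad h_J=\sum_{\sigma\in J}c_\sigma h_\sigma .$$

We have $\sigma(h_J)=2$ for all $\sigma\in J$. The sum of the positive coroots of the root subsystem with basis $J$ satisfies the same equations. The Cartan matrix of that subsystem is invertible, so this sum equals $h_J$. Therefore **the $c_\sigma$ are positive integers**.

For distinct simple roots, put $n_{\sigma\tau}=-\sigma(h_\tau)$ and $m_{JK}=-J(h_K)$. These are nonnegative integers. They are nonzero exactly for neighbours in the Dynkin diagrams $\Delta$ and $\Delta'$ respectively. Evaluating $\sigma\in J$ on $h_J$, and on $h_K$ for $K\ne J$, gives
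$$\sum_{\tau\in J,\ \tau\ne\sigma}n_{\sigma\tau}c_\tau=2c_\sigma-2,\tag{4.1}$$
$$\sum_{\tau\in K}n_{\sigma\tau}c_\tau=m_{JK}.\tag{4.2}$$

### Step 3. Solving the two relations

If $|\Delta'|=1$, then $\mathfrak h$ is spanned by $E_J,h_J,F_J$, and every simple root equals $2$ on $h_J$. So $\mathfrak h$ is a principal $\mathfrak{sl}_2(\mathbb R)$. If $\pi$ is injective, then $\mathfrak h$ contains all the $e_\sigma$ and $f_\sigma$, so $\mathfrak h=\mathfrak g$. Assume from now on that $|\Delta'|\ge2$ and that $\pi$ is not injective.

By (4.1), $c_\sigma=1$ if and only if $\sigma$ has no neighbour in its own fibre. By (4.2), $J$ and $K$ are neighbours if and only if some edge of $\Delta$ joins the two fibres, and then every vertex of either fibre has a neighbour in the other. In particular $\Delta'$ is connected. Furthermore:

> **(∗)** If $m_{JK}=1$, then each $\sigma\in J$ has exactly one neighbour $\tau$ in $K$, and $n_{\sigma\tau}=1$. Moreover, the fibre $K$ contains no edge.

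Indeed, (4.2) gives the first assertion together with $c_\tau=1$, and every $\tau\in K$ arises in this way.

So the fibres at the two ends of a single edge of $\Delta'$ contain no edges, and are matched bijectively by single edges. Dynkin diagrams are trees, so the preimage of a connected simply laced subdiagram with at least two vertices is a disjoint union of copies of that subdiagram. Since $\Delta$ is connected and $\pi$ is not injective, $\Delta'$ is not simply laced.

Thus $\Delta'$ is a path with exactly one multiple edge. Name the ends of that edge $J$ and $K$, so that
$$m:=m_{JK}\in\{2,3\},\qquad m_{KJ}=1.$$
Deleting it leaves a path $L$ of long roots ending at $J$, and a path $S$ of short roots ending at $K$. By (∗), the fibre $J$ contains no edge, so the preimage of $L$ is a disjoint union of copies of $L$. Also by (∗), each vertex of $K$ has exactly one neighbour in $J$.

**Case 1: the fibre $K$ contains no edge.** All the $c_\tau$ equal $1$. The preimage of $S$ is a disjoint union of copies of $S$, each attached to exactly one copy of $L$. As $\Delta$ is connected, there is only one copy of $L$, so $J=\{\sigma\}$. Hence $\Delta$ consists of $L$ with $|K|\ge2$ copies of $S$ attached at $\sigma$. Relation (4.2) reads $m=\sum_{\tau\in K}n_{\sigma\tau}$, and the possibilities are:

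| $\Delta'$ | vertices in $L$, $S$ | $m=\sum n_{\sigma\tau}$ | $\Delta$ |
|---|---|---|---|
| $B_{n-1}$ | $n-2,\ 1$ | $1+1$ | $D_n$ |
| $C_n$ | $1,\ n-1$ | $1+1$ | $A_{2n-1}$ |
| $F_4$ | $2,\ 2$ | $1+1$ | $E_6$ |
| $G_2$ | $1,\ 1$ | $1+1+1$ | $D_4$ |
| $G_2$ | $1,\ 1$ | $1+2$ | $B_3$ |

**Case 2: the fibre $K$ contains an edge.** By (∗), $S$ is the single vertex $K$, so $\Delta'$ is $B_n$ with $n\geq2$, or $G_2$. By (4.2), $c_\tau\le3$ for all $\tau\in K$. So an endpoint $\tau$ of an edge in $K$ has $c_\tau\in\{2,3\}$.

If $c_\tau=2$, then (4.1) shows that $\tau$ has exactly one neighbour $\tau'$ in $K$, with $n_{\tau\tau'}=1$ and $c_{\tau'}=2$. If $c_\tau=3$, all its neighbours in $K$ must therefore have $c=3$, and (4.1) makes $4$ a multiple of $3$, which is absurd.

So $K$ contains a single edge $\tau\tau'$ with $c_\tau=c_{\tau'}=2$, whose ends have no other neighbours in $K$. Let $\sigma$ and $\sigma'$ be their neighbours in $J$. As $m\le3$, relation (4.2) shows that $\sigma\ne\sigma'$ and that the edges $\sigma\tau$ and $\sigma'\tau'$ are single.

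- If $m=2$, then $\sigma$ and $\sigma'$ have no further neighbours in $K$. The two copies of $L$ containing them, joined through $\tau$ and $\tau'$, form a connected component of $\Delta$. Hence $(\Delta,\Delta')=(A_{2n},B_n)$.
- If $m=3$, then $\sigma$ has exactly one further neighbour $\nu\in K$, with $n_{\sigma\nu}=c_\nu=1$. The only neighbour of $\nu$ is $\sigma$. The same holds for $\sigma'$. Hence $\Delta$ is the simply laced path $\nu,\sigma,\tau,\tau',\sigma',\nu'$, and $(\Delta,\Delta')=(A_6,G_2)$.

These are exactly the pairs of types in the table of §1.

### Step 4. The embeddings

Suppose that $\mathfrak g$ is classical, and let $V$ be its defining module. Its highest weight is the fundamental weight of the first simple root $\sigma_1$, in the usual numbering. In every case above $c_{\sigma_1}=1$, since $c\neq1$ occurs only at the two middle vertices of $A_{2n}$, $n\geq 2$.

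A highest weight vector of $V$ is killed by $\mathfrak h^+$. For $I\in\Delta'$, the coroot $h_I$ acts on it by $1$ if $\sigma_1\in I$, and by $0$ otherwise. It therefore generates the fundamental $\mathfrak h$-module $W\subset V$ attached to $\pi(\sigma_1)$. We read $\pi(\sigma_1)$ from Step 3.

- For $(A_{2n-1},C_n)$ and $(A_{2n},B_n)$, $W$ is the defining module of $\mathfrak h$, and $W=V$.
- For $\Delta'=G_2$, the root $\pi(\sigma_1)$ is short and $\dim W=7$. So $W=V$ for $A_6$ and $B_3$, while $W$ is a hyperplane for $D_4$.
- For $(D_n,B_{n-1})$, either $\sigma_1$ is the far end of $L$, or $n=4$ and $\sigma_1\in K$. In the first case $W$ is the defining module, a hyperplane of $V$. In the second case $W=V$ is the spin module.

When $W$ is a hyperplane, $W^\perp$ is an $\mathfrak h$-invariant line. It is not contained in the irreducible module $W$, so it is non-isotropic. If $\mathfrak h$ has type $B_{n-1}$, it is the whole stabilizer of this line, by dimension. This gives all the classical rows.

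Finally, let $(\Delta,\Delta')=(E_6,F_4)$. The fibres of $\pi$ are the orbits of the diagram symmetry, and all $c_\sigma=1$. The involution of $\mathfrak g$ that permutes the $e_\sigma$ and the $f_\sigma$ according to this symmetry fixes the generators of $\mathfrak h$. Its fixed algebra has type $F_4$, so it equals $\mathfrak h$.

This involution is independent of our choices up to $\operatorname{Int}\mathfrak g$. Indeed, all pairs $(\mathfrak t,\Delta)$ are conjugate. Any rescaling of the $e_\sigma$ by nonzero reals is induced by a product of diagonal elements of the simple root subgroups $\mathrm{SL}_2(\mathbb R)$, because the Cartan matrix of $E_6$ has odd determinant.

This proves Proposition 2, and with it Theorems A and B. ∎
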